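# ∞-equivalence of Yang–Baxter operators without semisimplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Rowell proved that two semisimple Yang–Baxter operators of rank $N$ whose braid representations agree on $m(N)$ strands agree on all numbers of strands. They asked whether semisimplicity can be dropped. We drop it in every rank for a class that contains all braidings from pointed Hopf algebras and from quantum groups, including at roots of unity. In rank 2 we drop it for all operators and obtain the optimal bound $m(2)=3$. We also raise the lower bound on $m(N)$ from logarithmic to linear.

## 1. Introduction

An *operator of rank $N$* is a solution $R\in GL(V\otimes V)$ of $R_1R_2R_1=R_2R_1R_2$, where $\dim V=N$. The ground field is $\mathbb C$ unless stated otherwise. The operator defines representations $\rho_n^R$ of the braid groups $B_n$ on $V^{\otimes n}$, and it is *semisimple* if all of them are.

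Two operators are *$m$-equivalent* if $\rho_n^R\cong\rho_n^S$ for all $n\le m$. They are *∞-equivalent*, written $R\sim S$, if this holds for all $n$. This is the t-equivalence of [AG].

### Previous results

Involutive unitary operators were classified up to $\sim$ in [LPW]. The best general results I know are those of Martin and Rowell [MR].

1. For each $N$ there is $m(N)$ such that $m(N)$-equivalence implies ∞-equivalence, provided both operators are semisimple [MR, Theorem 2.1]. The proof applies Hilbert's basis theorem to traces, so it sees only composition factors. Whether semisimplicity can be dropped is left open in [MR, §5].
2. In rank $(m+1)2^{m-1}$, $m$-equivalence does not suffice. Thus $m(N)\ge(1-o(1))\log_2N$.
3. Up to scalars and transposition, every rank 2 operator outside the Ising class is ∞-equivalent to one that is charge-conserving with glue [MR, Theorem 4.2].

It is also known that 2-equivalence does not suffice in rank 2 [MRT].

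### New results

**Definition.** An operator $R$ is *flagged* if $V$ has a basis $v_1,\dots,v_N$ with integer weights $d_1,\dots,d_N$ such that, whenever $v_a\otimes v_b$ occurs in $R(v_i\otimes v_j)$,
$$d_a+d_b<d_i+d_j,\qquad\text{or}\qquad d_a+d_b=d_i+d_j\ \text{ and }\ b\le i .$$

With all weights zero this says that $R(V_i\otimes V)=V\otimes V_i$, where $V_i=\langle v_1,\dots,v_i\rangle$. The class contains Ufer's triangular braidings [U], up to left–right convention. It includes the following examples.

- Braidings $v\otimes w\mapsto v_{(-1)}w\otimes v_{(0)}$ of finite-dimensional Yetter–Drinfeld modules over any pointed Hopf algebra. Take a composition series of the comodule. This covers all group-type operators and all racks with cocycles.
- Braidings of finite-dimensional weight modules over quantum groups and supergroups, for any $q$. Order a weight basis by decreasing height.
- Charge-conserving operators with glue [AMR] whose charge-conserving part has no scalar $2\times2$ block. The required order comes from the classification in [MR2], summarized in [GR, §1]. Give the $k$-th letter of [AMR] the weight $-3^{N-k}$.

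**Theorem A.** *For every $N$ there is an integer $m=m(N)$ such that two operators $R,S$ of rank $N$ are ∞-equivalent in each of the following cases.*

*(a) $R$ and $S$ are flagged and $m$-equivalent. It even suffices that the intertwiners $\rho_m^R\to\rho_m^S$ have no common kernel.*

*(b) $R$ is flagged and semisimple, $S$ is arbitrary, and they are $m$-equivalent.*

Clearly "flagged" may be replaced by "∞-equivalent to a flagged operator". This adds, for example, all finite non-degenerate set-theoretic solutions [AG, §5]. Part (a) also shows that the Morita–Schur–Weyl equivalence of [MR] coincides with $\sim$ on flagged operators of a given rank.

**Theorem B.** *Any two 3-equivalent operators of rank 2 are ∞-equivalent, and 3 is optimal.*

Section 6 gives the complete, irredundant list of ∞-classes in rank 2.

**Theorem C.** *For $N\ge6$ and $k=\lfloor N/2\rfloor$ there are unitary flagged operators of rank $N$ that are $(k-1)$-equivalent but not $k$-equivalent. Hence $m(N)\ge\lfloor N/2\rfloor$, both in Theorem A and in [MR, Theorem 2.1].*

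The question of [MR] for arbitrary pairs of rank $N\ge3$ remains open. As in [MR], the bound in Theorem A is not explicit.

Traces cannot prove Theorem A(a): Section 6 exhibits a continuum of inequivalent flagged operators with the same characters. We replace traces by two results valid for all operators. Proposition 1 shows that inequivalence forces every intertwiner to have exponentially small relative rank. Proposition 3 reduces infinitely many embedding conditions to the injectivity of one module map. For flagged operators this injectivity survives specialization, which permits a Noetherian induction.

Throughout, $R$ and $S$ have rank $N$, with underlying spaces $V$ and $W$.

## 2. A rank gap

We use Auslander's theorem (see [Bo]). It says that finite-dimensional modules $M,M'$ over a finite-dimensional algebra are isomorphic if $\dim\operatorname{Hom}(Y,M)=\dim\operatorname{Hom}(Y,M')$ for all finite-dimensional modules $Y$. The second half of the next proof amplifies a "shrunk subspace" by tensor powers, as in [LQWD].

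**Proposition 1.** *If $\rho_a^R\not\cong\rho_a^S$, then every intertwiner $\rho_n^R\to\rho_n^S$ has rank at most*
$$2N^n\exp\!\big(-\lfloor n/a\rfloor/(2N^{2a})\big).$$

*Proof.* Put $M=V^{\otimes a}$, $M'=W^{\otimes a}$ and $\mathcal H=\operatorname{Hom}_{B_a}(M,M')$. For a subspace $F\subset M$ write $\mathcal HF=\sum_{h\in\mathcal H}h(F)$. We claim that $\dim\mathcal HF<\dim F$ for some $F$.

Suppose not, and let $\mathcal H$ act diagonally on $M^r$. For a subspace $K\subset M^r$, let $K_i\subset M$ consist of the $i$-th coordinates of the vectors in $K$ whose first $i-1$ coordinates vanish. Then $\dim K=\sum\dim K_i$ and $(\mathcal HK)_i\supset\mathcal HK_i$. Hence $\dim\mathcal HK\ge\dim K$.

Let $\Lambda$ be the image of $\mathbb CB_a$ in $\operatorname{End}(M\oplus M')$. An $s\times r$ matrix $X$ over $\Lambda$ defines maps $X_M:M^r\to M^s$ and $X_{M'}$, and
$$\mathcal H\ker X_M\subset\ker X_{M'},\qquad \mathcal H\operatorname{im}X_M\subset\operatorname{im}X_{M'}.$$
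So neither the nullity nor the rank decreases on passing from $M$ to $M'$. Their sum is $rN^a$ in both cases, so the nullities agree. If $X$ is a presentation matrix of a $\Lambda$-module $Y$, these kernels are $\operatorname{Hom}(Y,M)$ and $\operatorname{Hom}(Y,M')$. Auslander's theorem gives $M\cong M'$, a contradiction.

Fix $F$ as in the claim, and put $F'=\mathcal HF$, $p=\dim F/N^a$ and $p'=\dim F'/N^a$. Then $p-p'\ge N^{-a}$. Let $k=\lfloor n/a\rfloor$. An intertwiner $\varphi$ commutes with $B_a^k\subset B_n$, so
$$\varphi\in\mathcal H^{\otimes k}\otimes\operatorname{Hom}(V^{\otimes(n-ak)},W^{\otimes(n-ak)}).$$

Extend bases of $F,F'$ to bases of $M,M'$. Let $G\subset V^{\otimes n}$ be spanned by the basis tensors with at least $k(p+p')/2$ of their $k$ factors from $M$ lying in $F$. Define $G'\subset W^{\otimes n}$ likewise using $F'$. Then $\varphi(G)\subset G'$, so $\operatorname{rank}\varphi\le\operatorname{codim}G+\dim G'$. By Hoeffding's bound for binomial tails, each summand is at most $N^ne^{-k(p-p')^2/2}$. ∎

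**Corollary 2.** *Suppose that for every $n$, $\rho_n^R$ embeds in a direct sum of $r_n$ copies of $\rho_n^S$, where $r_n$ is bounded by a polynomial in $n$. Then $R\sim S$.*

*Proof.* Some component of the embedding has rank at least $N^n/r_n$. ∎

## 3. The algebra of intertwiners

The following variant of the Faddeev–Reshetikhin–Takhtajan algebra [FRT] can be defined over any commutative ring, and it commutes with base change.

Fix bases $(v_i)$ of $V$ and $(w_j)$ of $W$. A left module $Z$ over the free algebra on symbols $t_i^j$ is the same thing as a linear map
$$T:V\otimes Z\to Z\otimes W,\qquad v_i\otimes z\mapsto\sum_j t_i^jz\otimes w_j .$$
Define $\Theta_n:V^{\otimes n}\otimes Z\to Z\otimes W^{\otimes n}$ by
$$\Theta_n(v_{i_1}\otimes\cdots\otimes v_{i_n}\otimes z)=\sum t_{i_1}^{j_1}\cdots t_{i_n}^{j_n}z\otimes w_{j_1}\otimes\cdots\otimes w_{j_n}.$$
Then
$$\Theta_{n+1}=(T\otimes1)(1\otimes\Theta_n)=(\Theta_n\otimes1)(1\otimes T).\tag{1}$$

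Let $A=A(R,S)=\bigoplus A_n$ be the quotient of the free algebra by the quadratic relations $\Theta_2R=S\Theta_2$. On any $A$-module, $\Theta_n$ is $B_n$-equivariant.

A functional on the degree $n$ part of the free algebra is a linear map $V^{\otimes n}\to W^{\otimes n}$. It kills the relations exactly when it intertwines every braid generator. Hence
$$A_n^*=\operatorname{Hom}_{B_n}(V^{\otimes n},W^{\otimes n}).\tag{2}$$

Over a field, let $(*_n)$ be the condition that the intertwiners $\rho_n^R\to\rho_n^S$ have no common kernel. By (2), it says that $\Theta_n$ is injective on $V^{\otimes n}\otimes A_0$. Equivalently, $\rho_n^R$ embeds in a sum of copies of $\rho_n^S$, and then $\dim A_n$ copies suffice. Restricting to $B_{n-1}$ shows that $(*_n)$ implies $(*_{n-1})$.

**Proposition 3.** *Over any field, $(*_n)$ holds for all $n$ if and only if $A$ has a proper graded two-sided ideal $I$ such that $T$ is injective on $V\otimes(A/I)$.*

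*Proof.* If $I$ exists, then $\Theta_n$ is injective on $V^{\otimes n}\otimes(A/I)$ by (1). Since $1\notin I$, this gives $(*_n)$.

For the converse we construct modules on which $T$ is almost injective.

*Step 1.* Let $Z$ be an $A$-module. We claim that $Z\otimes W$ is an $A$-module with structure map $T'=(1_Z\otimes S)(T\otimes1_W)$. Indeed, $\Theta_2'=S_1S_2(\Theta_2\otimes1)$, so the braid relation gives
$$\Theta_2'R=S_1S_2S_1(\Theta_2\otimes1)=S_2\Theta_2',$$
as required. Iterating, $A\otimes W^{\otimes n}$ is an $A$-module with structure map $T^{(n)}=S_n\cdots S_1(T\otimes1)$.

*Step 2.* Put
$$L_k^n=\Theta_n(V^{\otimes n}\otimes A_k)\subset A_{n+k}\otimes W^{\otimes n}.$$
This space is $B_n$-stable. The two equalities in (1) therefore give
$$T^{(n)}(V\otimes L_k^n)=L_k^{n+1}\subset L_{k+1}^n\otimes W.$$
Thus $\bigoplus_kL_k^n$ is a graded $A$-submodule of $A\otimes W^{\otimes n}$. Also, for fixed $k$, the sequence $N^{-n}\dim L_k^n$ is non-increasing, so it converges. Consequently
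$$\dim\ker\big(T^{(n)}|_{V\otimes L_k^n}\big)=N\dim L_k^n-\dim L_k^{n+1}=o(N^n)\qquad(n\to\infty).\tag{3}$$

*Step 3.* Let $I_d$ consist of those $a\in A_d$ such that, for every fixed $k$, the map $a:L_k^n\to L_{k+d}^n$ has rank $o(N^n)$. Then $I=\bigoplus I_d$ is a two-sided ideal. It is proper, because $(*_n)$ says that $\dim L_0^n=N^n$.

Suppose that $b_1,\dots,b_N\in A_d$ and that every $c_j=\sum_it_i^jb_i$ lies in $I$. Fix $k$ and consider
$$\psi:L_k^n\to V\otimes L_{k+d}^n,\qquad x\mapsto\sum_i v_i\otimes b_ix .$$
The composite $T^{(n)}\psi$ sends $x$ to $\sum_jc_jx\otimes w_j$, so it has rank $o(N^n)$. By (3), $\psi$ also has rank $o(N^n)$. Hence every $b_i$ lies in $I$, which is the required injectivity. ∎

## 4. Generic projectivity for flagged operators

Let $O$ be a commutative Noetherian domain. The next lemma is a standard induction on normal elements (compare [ASZ]). We include the proof.

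**Lemma 4.** *Let $C$ be a graded $O$-algebra generated by elements $u_1,\dots,u_r$ of degree one. Suppose that for each $s$ we have $u_s\bar C=\bar Cu_s$ in $\bar C=C/(u_1,\dots,u_{s-1})$. Let $L$ be a finitely generated graded right $C$-module. Then:*

*(i) $C_n$ is spanned by at most $(n+1)^r$ elements;*

*(ii) the graded submodules of $L$ satisfy the ascending chain condition;*

*(iii) there is $0\ne f\in O$ such that $L_n[1/f]$ is free over $O[1/f]$ for all $n$.*

*Proof.* We induct on $r$. For $r=0$ these are standard facts about finitely generated $O$-modules. Let $r>0$ and $u=u_1$. Since $(u)=Cu$, induction on the degree shows that the monomials $u_r^{k_r}\cdots u_1^{k_1}$ span $C$. This gives (i).

Each $Lu^k$ is a submodule, and the filtration by these submodules is finite in each degree. The inductive hypothesis applies to the $C/(u)$-module $Q=L/Lu$. For a graded submodule $L'\subset L$ put
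$$L'[k]=\{x\in L: xu^k\in L'+Lu^{k+1}\}/Lu .$$
Since $Cu^k=u^kC$, this is a graded submodule of $Q$. It increases with $k$ and with $L'$.

Suppose that $L'\subset L''$ and $L'[k]=L''[k]$ for all $k$. Then $L''\cap Lu^k\subset L'+(L''\cap Lu^{k+1})$ for all $k$, so $L'=L''$.

Now take an ascending chain $L^{(j)}$. The diagonal chain $L^{(j)}[j]$ stabilizes at some $j_0$, so $L^{(j)}[k]$ is constant for $j,k\ge j_0$. The finitely many chains with $k<j_0$ also stabilize. This proves (ii).

Finally, multiplication by $u^k$ identifies $Q/0[k]$ with $Lu^k/Lu^{k+1}$ as graded $O$-modules, up to a shift. The chain $0[k]$ stabilizes, so only finitely many modules $Q/0[k]$ occur. By induction, a single $f$ makes all of them free in every degree. Each $L_n[1/f]$ then has a finite filtration with free quotients. This proves (iii). ∎

**Proposition 5.** *Let $R,S$ be flagged operators over $O$, with unit determinants, and let $A=A(R,S)$. Then $A_n$ is spanned by at most $(n+1)^{N^2}$ elements. For every finitely generated graded right $A$-module $L$, there is $0\ne f\in O$ such that all $L_n[1/f]$ are projective over $O[1/f]$.*

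*Proof.* Let $R^0,S^0$ be the weight-preserving parts of $R,S$, and let $C=A(R^0,S^0)$. By block triangularity, $R^0$ and $S^0$ are invertible, and
$$R^0(V_i\otimes V)=V\otimes V_i,\qquad S^0(W_j\otimes W)=W\otimes W_j .$$

Put $U_{ij}=\operatorname{span}\{t_a^b:a\le i,\ b>j\}\subset C_1$. Apply the relation $\Theta_2R^0=S^0\Theta_2$ to $V_i\otimes V$, and pair the result with the functionals vanishing on $W\otimes W_j$. The left side yields $C_1U_{ij}$. Composing these functionals with $S^0$ gives exactly the functionals vanishing on $W_j\otimes W$, so the right side yields $U_{ij}C_1$. Therefore
$$C_1U_{ij}=U_{ij}C_1 .$$

List the generators $t_a^b$ as $u_1,\dots,u_{N^2}$ with $a-b$ non-decreasing. The span of each initial segment is a sum of spaces $U_{ij}$. Hence $u_sC_1=C_1u_s$ modulo $(u_1,\dots,u_{s-1})$, and Lemma 4 applies to $C$.

Give $t_i^j$ the weight $d_i-d_j'$, where $d,d'$ are the weights of $R,S$. Filter $A$ increasingly by weight. The defining relation with input $v_i\otimes v_j$ and output $w_k\otimes w_l$ has all its terms of weight at most $d_i+d_j-d_k'-d_l'$. Its part of exactly that weight is the corresponding relation of $C$. So $\operatorname{gr}A$ is a quotient of $C$, which gives the spanning bound.

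Filter $L$ using a finite homogeneous generating set. Then $\operatorname{gr}L$ is a finitely generated graded $C$-module, and we choose $f$ for it by Lemma 4. Each $L_n[1/f]$ has a finite filtration whose quotients are direct summands of the free module $(\operatorname{gr}L)_n[1/f]$. It is therefore projective. ∎

## 5. Proof of Theorem A

In a suitable basis, a flagged operator has one of finitely many patterns of forced zero entries. So the pairs in (a) are parametrized by finitely many affine varieties. The same holds for the pairs with $R$ flagged and $S$ arbitrary.

The hypotheses of the theorem become stronger as $m$ grows. By Noetherian induction, it therefore suffices to prove the following statement.

*Every irreducible closed subvariety $X$ of one of these varieties has a nonempty open subset on which some $m$ works.*

Let $O=\mathbb C[X]$, with fraction field $K$. Let $(R,S)$ be the tautological pair over $O$, and let $(R_x,S_x)$ be its value at $x\in X$. Put $A=A(R,S)$.

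### Part (a)

*Case 1: some $(*_m)$ fails over $K$.* Clearing denominators gives a nonzero $y\in V^{\otimes m}$, defined over $O$, with $\Theta_m(y\otimes1)=0$ in $A_m\otimes W^{\otimes m}$. Then $(*_m)$ fails on the open set where $y(x)\ne0$. So this $m$ works there vacuously.

*Case 2: every $(*_n)$ holds over $K$.* Take $I\subset A\otimes K$ from Proposition 3, and let $\bar A$ be the image of $A$ in $(A\otimes K)/I$. Then $\bar A_0=O$, and
$$T:V\otimes\bar A\to\bar A\otimes W$$
is injective. The map $T$ is given by left multiplications, so it is a map of right $A$-modules. Its cokernel is finitely generated and graded.

By Proposition 5, this cokernel becomes projective in all degrees after inverting a single $f\ne0$. Then $T$ is split injective over $O[1/f]$ in every degree. So it stays injective at every point $x$ with $f(x)\ne0$.

The fibre of $\bar A$ at such a point is a graded quotient of $A(R_x,S_x)$ with degree zero part $\mathbb C$. By Proposition 3, the pair $(R_x,S_x)$ satisfies every $(*_n)$. By Proposition 5, $\rho_n^{R_x}$ then embeds in at most $(n+1)^{N^2}$ copies of $\rho_n^{S_x}$. Corollary 2 gives $R_x\sim S_x$.

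### Part (b)

*Case 1: $\rho_m^R\not\cong\rho_m^S$ over $K$ for some $m$.* Invert $f\ne0$ so that $A_m$ becomes free. By (2), a basis $\varphi_1,\dots,\varphi_s$ of its dual specializes to a basis of the intertwiners wherever $f(x)\ne0$. The polynomial $\det(\sum y_i\varphi_i)$ vanishes on $K^s$, so it is zero. Hence no pair in this open set is $m$-equivalent.

*Case 2: $R\sim S$ over $K$.* By Proposition 5, choose $f\ne0$ such that all $A(R,R)_n[1/f]$ are projective. Let $f(x)\ne0$ and suppose that $R_x$ is semisimple. Fix $n$. Let $\Lambda_K$ and $\Lambda_x$ be the linear spans of $\rho_n^R(B_n)$ over $K$ and of $\rho_n^{R_x}(B_n)$ over $\mathbb C$.

By (2) and projectivity, there are finitely many matrices over $O[1/f]$ that commute with $\rho_n^R$ and whose values at $x$ span $\operatorname{End}(\rho_n^{R_x})$. Their commutant over $K$ contains $\Lambda_K$. Their commutant at $x$ equals $\Lambda_x$, by the double centralizer theorem. The dimension of a commutant cannot drop under specialization, so $\dim_K\Lambda_K\le\dim\Lambda_x$.

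Choose braids $\beta_1,\dots,\beta_r$ whose images form a basis of $\Lambda_x$. Their images are independent over $K$, so they also form a basis of $\Lambda_K$. Thus every braid $\beta$ satisfies
$$\rho_n^R(\beta)=\sum_i c_i\,\rho_n^R(\beta_i),$$
where the $c_i\in K$ are regular at $x$ by Cramer's rule.

Since $R\sim S$ over $K$, the same identities hold for $\rho_n^S$. Specializing them shows that $\rho_n^{S_x}$ factors through the semisimple algebra $\Lambda_x$. Its character equals that of $\rho_n^{R_x}$, again by specialization. So the two representations are isomorphic, and $R_x\sim S_x$. ∎

## 6. Rank two

Write $00,01,10,11$ for the standard basis of $V\otimes V$, and $P$ for the flip. Let $\tau$ exchange the two basis vectors of $V$. Let $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and let $e_i$ denote $e$ acting in the $i$-th factor. Define
$$\Delta(a,b,c)=\begin{pmatrix}a&0&0&0\\0&0&c&0\\0&c&0&0\\0&0&0&b\end{pmatrix},\qquad H(a,b;d,k)=\begin{pmatrix}a&0&0&k\\0&0&-b&0\\0&a&a+b&0\\0&0&0&d\end{pmatrix},$$
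$$J(a,v)=aP\exp\big(\tfrac12(e_1+e_2+ve_1e_2)\big),\qquad J(a,\infty)=aP(1+e_1e_2).$$
The Ising operator is $E=(1+Y)/\sqrt2$, where $Y=(e-e^t)\otimes\tau$. Put $\zeta=\exp(\pi i/4)$.

Theorem B is contained in the following statement.

**Theorem 6.** *Every operator of rank 2 is ∞-equivalent to one in the table below, where $a,b,c\in\mathbb C^\times$. The stated identifications are ∞-equivalences. Apart from them, no two entries are 3-equivalent. Some distinct entries are 2-equivalent.*

| Operator | Conditions and identifications | Jordan form |
|---|---|---|
| $a\cdot1$ | | $a,a,a,a$ |
| $aE$ | | $a\zeta,a\zeta,a\zeta^{-1},a\zeta^{-1}$ |
| $\Delta(a,b,c)$ | $a\leftrightarrow b$; $c\leftrightarrow-c$ | $a,b,c,-c$ |
| $H(a,b;a,0)$ | $a\ne\pm b$ | $a,a,a,b$ |
| $H(a,b;b,0)$ | $a\ne\pm b$; $a\leftrightarrow b$ | $a,a,b,b$ |
| $H(a,a;a,0)$ | | $a$ with blocks $2,1,1$ |
| $H(a,a;a,1)$ | | $a$ with blocks $2,2$ |
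| $J(a,v)$ | $v\in\mathbb C$ | $-a$, and $a$ with a block of size $3$ |
| $J(a,\infty)$ | | $-a$, and $a$ with blocks $2,1$ |

*Proof.* We use three standard ∞-equivalences.

- A local change of basis.
- The *DS-move* $R\mapsto(g\otimes1)R(g\otimes1)^{-1}$, where $g\otimes g$ commutes with $R$ [DS]. The intertwiner is $g^{n-1}\otimes\cdots\otimes g\otimes1$.
- The map $R\mapsto PRP$. The intertwiner is the reversal of the tensor factors, composed with the half twist.

Hietarinta's classification [Hi] states that, up to scalars, local changes of basis, transposition and $R\mapsto PRP$, every operator of rank 2 is $1$, $E$, or belongs to one of the families (i)–(vii) below. We reduce each family to the table.

**(i) Charge-conserving operators.** These are $\Delta(a,b,c)$ and $H(a,b;d,0)$ with $d\in\{a,b\}$, with the two middle off-diagonal entries multiplied by $s$ and $s^{-1}$. A diagonal DS-move removes $s$. It also gives $c\leftrightarrow-c$, and it turns $H$ into a $\Delta$ when $a=-b$. The identifications $a\leftrightarrow b$ follow by conjugating with $P(\tau\otimes\tau)$ and making a diagonal DS-move.

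**(ii) The operators $H(a,b;b,k)$.** If $a=b$, rescale the basis so that $k\in\{0,1\}$. If $a\ne b$, we show that $k$ can be replaced by $0$.

Scale so that $a=1$. Identify $V^{\otimes n}$ with $\bigwedge\mathbb C^n$ by sending the word with ones in positions $i_1<\dots<i_r$ to $f_{i_1}\wedge\dots\wedge f_{i_r}$. For an alternating form $\omega$ on $\mathbb C^n$, let $\iota_\omega$ be contraction with $\omega$. These operators commute with one another, and $\iota_\omega\circ\bigwedge g=\bigwedge g\circ\iota_{g^*\omega}$.

The generator $\sigma_i$ acts as $(\bigwedge g_i)(1+k\iota_{\epsilon_i})$. Here $\epsilon_i=f_i^*\wedge f_{i+1}^*$,
$$g_if_{i+1}=f_i,\qquad g_if_i=(1+b)f_i-bf_{i+1},$$
and $g_i$ fixes the other $f_j$. The form $\omega=\sum_{i<j}f_i^*\wedge f_j^*$ satisfies $g_i^*\omega=\omega+(b-1)\epsilon_i$. So conjugation by $\exp(k\iota_\omega/(b-1))$ carries the representation with parameter $0$ to the one with parameter $k$.

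**(iii) The eight-vertex operators $S_q$, $q\ne0$.** With $\alpha=(1-q^2)/2$, these act on $\langle00,11\rangle$ and $\langle01,10\rangle$ by
$$\begin{pmatrix}\alpha+q&\alpha\\\alpha&\alpha-q\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\alpha&1-\alpha\\1-\alpha&\alpha\end{pmatrix}.$$
For $q^2=1$ this is a $\Delta$. Otherwise put $c=(1-q)/(1+q)$, $a_n=q^{n-2}$, $D_0=q$, $Q_0=0$, and
$$D_n=\begin{pmatrix}D_{n-1}&-ca_nQ_{n-1}\\cQ_{n-1}&a_nD_{n-1}\end{pmatrix},\qquad Q_n=\begin{pmatrix}Q_{n-1}&a_nD_{n-1}\\D_{n-1}&-a_nQ_{n-1}\end{pmatrix}.$$

The proof of [MR, Proposition 3.3] shows that $D_n$ and $Q_n$ are intertwiners $\rho_n^{R_q}\to\rho_n^{S_q}$, where $R_q=PH(1,-q^2;-q^2,0)^tP$. This is stated there for $q^4\ne1$, and it extends to $q^2=-1$ by continuity. Invertibility for general $n$ is not checked there, and we do not need it.

Suppose that $D_n$ and $Q_n$ both kill $(u,v)$. Since $c\ne1$, comparing rows gives $Q_{n-1}u=Q_{n-1}v=0$, and then $D_{n-1}u=D_{n-1}v=0$. By induction $u=v=0$. So $\rho_n^{R_q}$ embeds in two copies of $\rho_n^{S_q}$. Corollary 2 gives $S_q\sim R_q$, and $PR_qP$ lies in family (i).

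**(iv) The operators $P\exp(\alpha e_1+\beta e_2+\gamma e_1e_2)$.** A DS-move with $g=\exp(\theta e)$ makes $\alpha=\beta$. Rescaling $e$ by a diagonal change of basis then gives $J(1,v)$, $J(1,\infty)$ or $P=\Delta(1,1,1)$.

**(v) The Jordanian operators.** These have rows $(1,p,-p,pq)$, $(0,0,1,-q)$, $(0,1,0,q)$, $(0,0,0,1)$. They are involutions, hence semisimple. Each has $P$ as a limit of diagonal local conjugates, so it has the characters of $P$. It is therefore ∞-equivalent to $P$.

**(vi) The operators $00\mapsto q\,11$, $11\mapsto p\,00$ fixing $01$ and $10$.** Rescale the basis so that $p=q$. The DS-move with $g=\tau$ gives $\Delta(1,1,p)$.

**(vii) The operator $\Delta(1,1,-1)+e_1e_2$.** Make the DS-move with $g=\operatorname{diag}(1,-1)$, followed by the change of basis $\operatorname{diag}(1,i)$. This reverses the signs of the two middle off-diagonal entries and gives $J(1,\infty)$. The reductions (vi) and (vii) are known [AMR, MR].

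**Scalars and transposition.** Both operations respect $\sim$, so it remains to see that the table is stable under them up to $\sim$. For scalars this is clear. The operators $1$ and $\Delta$ are symmetric. The transposes of $E$ and $J$ are their conjugates by $\tau\otimes\tau$. The transpose of $H(a,b;d,0)$ lies in family (i). Finally, $H(a,a;a,1)^t$ returns to $H(a,a;a,1)$ after conjugation by $P(\tau\otimes\tau)$ and the sign change in (vii).

**Separation.** The Jordan form of $R$ determines its 2-equivalence class. It separates the entries of the table except in the following three cases.

*$aE$ and $H(a\zeta,a\zeta^{-1};a\zeta^{-1},0)$.* As in [MRT], we use $\sigma_1\sigma_2^{-1}\in B_3$. Its trace for $aE$ is $4$, since $E^{-1}=(1-Y)/\sqrt2$ and both partial traces of $Y$ vanish. Its trace for $H(s,t;t,0)$ is $6+2(s/t+t/s)$, which equals $6$ here.

*$\Delta(a,-a,c)$ and $\Delta(c,-c,a)$ with $a^2\ne c^2$.* The full twist in $B_3$ has traces $2a^6+6a^2c^4$ and $2c^6+6c^2a^4$. These differ by $2(a^2-c^2)^3\ne0$.

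*$J(a,v)$ for different $v\in\mathbb C$.* The braids $\sigma_1^2$, $\sigma_2\sigma_1^2\sigma_2^{-1}$ and $\sigma_2^2$ act as $a^2\exp t_{ij}$ for $ij=12,13,23$, where $t_{ij}=e_i+e_j+ve_ie_j$. An isomorphism of representations intertwines the nilpotent logarithms $t_{ij}$. It therefore intertwines the elements
$$y_i=\tfrac12(t_{ij}+t_{ik}-t_{jk})=e_i+\tfrac v2(e_ie_j+e_ie_k-e_je_k),\qquad\{i,j,k\}=\{1,2,3\}.$$
Since $e_i^2=0$, we have $y_1y_2y_3=e_1e_2e_3\ne0$ and $y_1^2=-v\,y_1y_2y_3$. So $\rho_3$ determines $v$.

In each of the three cases the operators are 2-equivalent but not 3-equivalent. ∎

The operators $J(1,v)$ are flagged and all have the characters of $P$. They are the continuum mentioned in the introduction.

## 7. Proof of Theorem C

For a simple graph $\Gamma$ on $\{1,\dots,N\}$, define
$$R_\Gamma(v_i\otimes v_j)=q_{ij}\,v_j\otimes v_i,$$
where $q_{ij}=\sqrt{-1}$ if $ij$ is an edge and $q_{ij}=1$ otherwise. This is a unitary flagged operator.

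Given $\beta\in B_n$, let $G_\beta$ be the graph whose vertices are the components of the closure of $\beta$, two being adjacent when their linking number is odd. The nonzero diagonal entries of $\rho_n^{R_\Gamma}(\beta)$ correspond to colourings of these components by vertices of $\Gamma$. A colouring contributes a factor $-1$ for each edge of $G_\beta$ that it maps to an edge of $\Gamma$. Writing $-1=1-2$ and expanding gives
$$\operatorname{tr}\rho_n^{R_\Gamma}(\beta)=\sum_F(-2)^{|E(F)|}\hom(F,\Gamma).\tag{4}$$
Here $F$ runs over the spanning subgraphs of $G_\beta$, and $\hom$ counts graph homomorphisms.

We use the familiar two double covers of a cycle. Let $\Gamma=C_{2k}$ and $\Gamma'=C_k\sqcup C_k$. If $N$ is odd, add an isolated vertex to each, which does not affect the comparisons below.

Let $F$ be connected with fewer than $k$ vertices. Any homomorphism $F\to C_k$ lands in a path, so it has exactly two lifts to either cover. Hence $\hom(F,\Gamma)=\hom(F,\Gamma')$. By multiplicativity, this holds for all $F$ with fewer than $k$ vertices. By (4) and unitarity, $R_\Gamma$ and $R_{\Gamma'}$ are $(k-1)$-equivalent.

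Now choose a pure braid $\beta\in B_k$ with $G_\beta=C_k$. Its proper spanning subgraphs are forests. They contribute equally for $\Gamma$ and $\Gamma'$ in (4), because both covers are 2-regular on $2k$ vertices. Every homomorphism $C_k\to C_k$ has two lifts to $\Gamma'$ and at most two to $\Gamma$, and the identity has no lift to $\Gamma$. So the terms with $F=C_k$ differ, and the operators are not $k$-equivalent. ∎
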